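\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage[numbers, square, sort&compress]{natbib}
\usepackage{hyperref}
\usepackage[top=2cm, bottom=3cm, left=2.5cm, right=2.5cm]{geometry}

\newenvironment{stmt}[1]{\begin{itemize}\item[]\textsc{#1.}\ }{\end{itemize}}
\newenvironment{pf}{\par\noindent\emph{Proof.}\ }{\hfill$\square$\par\medskip}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}

\title{Note: A demonstration that universally coupled gravity\\ either entangles or does not attract}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Whether a classical gravitational field can entangle two masses is still contested (\cite{SHL} vs.\ \cite{TN,LP}). One side analyzes a single Newton-Cartan spacetime, and the other analyzes Markovian models with Gaussian noise. We answer the question for every linear theory in which gravity responds to the total mass density alone, and does so continuously. In the static protocol, such a theory never entangles separated masses if and only if it is a probability distribution over fixed Newton-Cartan backgrounds, on which matter has no influence. If instead matter sources its Newtonian potential, then masses with $n$ branches can acquire $(\frac12-o(1))\log n$ distillable ebits, however strong the noise. For moving bodies we prove a corresponding classification under exchange symmetry, and an optimal inequality that holds without it.
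\end{abstract}

\section{Introduction}

Experiments on gravitationally induced entanglement (GIE) place two masses in spatial superpositions and ask whether gravity entangles them \cite{Bose,MV}. Following \cite{HLS}, we call such masses `gravcats'. A positive outcome is supposed to tell against classical gravity, because classical theories are expected to have the following property:

\begin{stmt}{No Entanglement}
Spatially separated gravcats that start in a product state, and interact only gravitationally, end in a separable state.
\end{stmt}

Aziz and Howl \cite{AH} challenged this expectation and met with several replies \cite{MOVW,Diosi,GIB}. Among the replies, Schneider, Huggett and Linnemann \cite{SHL} give a geometric argument for \textsc{No Entanglement}. In Newton-Cartan gravity, the entangling phase records a mismatch between the derivative operators of different branches. If one classical spacetime serves all the branches, there is no mismatch and so no phase.

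That argument leaves out classical fields that fluctuate and respond to matter, as they do in hybrid classical-quantum theories \cite{KTM,TD16,OSSW}. For these the record is mixed. The smeared Di\'osi-Penrose model entangles at short range \cite{TN,AC}. Braccini et al.\ \cite{BPSBO} show that unsmeared Markovian models do not entangle collinear gravcats on opposite sides of a plane. Layton and Panella \cite{LP} show that the unsmeared Di\'osi-Penrose model does entangle interleaved plates, and argue that the same goes for Markovian models with non-local noise kernels generally. Earlier, Tilloy and Di\'osi \cite{TD17} observed that their models consist of local operations and classical communication (LOCC) only if the monitoring is spatially white, which brings divergences (see also \cite{KMT}). There are also lower bounds on the noise in a non-entangling Newtonian interaction \cite{KT,FFMC}, and local error correction can recover entanglement that noise has suppressed \cite{WPP}. The analyses of hybrid gravity just cited start from a time-local master equation. They leave open whether memory, non-Gaussian noise or a different force law could reconcile \textsc{No Entanglement} with attraction.

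In this note we show that none of these can, so long as gravity couples universally and continuously to mass. We assume no master equation, and our main result (Theorem 1) assumes no force law. It says that \textsc{No Entanglement} holds \emph{exactly} for the theories considered in \cite{SHL} and their probabilistic mixtures. Every other theory produces distillable entanglement. Theorem 2 shows that for Newtonian theories the amount is unbounded. Theorems 3 and 4 drop the idealization that the branches are held in place.

The closest work is \cite{LP}. Interleaving plates is their device, and they point out the role of a collective measurement that fails to distinguish two branches. What we add is that these features are forced on every theory in the class, together with the resulting classification and bounds.

\section{A Newton-Cartan Analysis of Back-Reaction}

We begin with the static protocol of \cite{SHL}, in which the branches are held fixed for a time $T$. A \emph{configuration} is a bounded, non-negative, measurable mass density on $\R^3$ with compact support. A gravcat is a finite list of configurations of equal total mass, labelled by orthonormal states. Write $a_i$ for the branches of gravcat $A$ and $b_j$ for those of $B$. The gravcats are \emph{separated} if there is a positive distance between the support of every $a_i$ and that of every $b_j$.

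Any quantum channel that leaves each branch in place multiplies the entries of the density matrix by inner products of unit vectors, one vector for each joint branch. This is the influence functional \cite{FV}. Our first assumption is that the vector depends only on where the mass is, and not on which body it belongs to.

\begin{stmt}{Universality}
Each configuration $\mu$ has a unit vector $e(\mu)$ in some Hilbert space, such that a run acts by
\begin{equation}\label{eq:channel}
|i,j\rangle\langle k,l|\ \longmapsto\ K(a_i+b_j,\,a_k+b_l)\,|i,j\rangle\langle k,l|,
\qquad K(\mu,\nu)=\langle e(\nu),e(\mu)\rangle .
\end{equation}
\end{stmt}

\noindent Only pairs $\mu,\nu$ of equal mass occur, and we always take the arguments of $K$ to be such a pair. The Hilbert space does not presuppose a quantum field. For a classical field, $e(\mu)$ may be a function on the space of field histories.

Write $\mu_n\rightharpoonup\mu$ if the $\mu_n$ have the same mass as $\mu$, have a common bound and a common compact support, and satisfy $\int f\mu_n\to\int f\mu$ for every continuous $f$. We use the same notation for signed densities. Our other assumptions are that arbitrarily fine rearrangements of matter, and arbitrarily remote matter, have arbitrarily small effects.

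\begin{stmt}{Continuity}
If $\mu_n\rightharpoonup\mu$, then $K(\mu_n,\mu)\to1$; equivalently, $e(\mu_n)\to e(\mu)$.
\end{stmt}
\begin{stmt}{Isolation}
$K(\mu+c,\nu+c)\to K(\mu,\nu)$ as the configuration $c$ is translated to infinity.
\end{stmt}

\noindent\textsc{Continuity} is mild. The derivative of $\hbar e$ with respect to the position of a piece of matter has norm equal to the root-mean-square momentum transferred to that piece. A uniform bound $u$ on velocity kicks therefore corresponds to bounding $\|e(\mu)-e(\nu)\|$ by $u/\hbar$ times the least mass-weighted distance needed to transport $\mu$ to $\nu$. Such a bound implies \textsc{Continuity}. We will see that even some models with infinite heating satisfy the assumption.

A Newton-Cartan spacetime is specified, relative to a flat derivative operator, by a potential $\phi$ up to an additive constant: the non-zero connection coefficients are $\Gamma^i{}_{00}=\partial_i\phi$. In the static protocol only the time average of $\phi$ matters. Call a theory a \emph{background theory} if there is a random potential $\phi$, whose law does not depend on the matter, such that
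\begin{equation}\label{eq:background}
K(\mu,\nu)=\E\exp\Big(-\frac{iT}{\hbar}\int\phi\,(\mu-\nu)\Big).
\end{equation}
We allow $\phi$ to be a random distribution. Its pairing with a non-smooth density is then the limit in probability of its pairings with mollifications. The case treated in \cite{SHL} is that of a non-random $\phi$.

\begin{stmt}{Theorem 1}
For a theory satisfying \textsc{Universality}, \textsc{Continuity} and \textsc{Isolation}, the following are equivalent.
\begin{enumerate}
\item[(i)] \textsc{No Entanglement} holds.
\item[(ii)] For all separated gravcats with two and three branches, prepared in uniform superpositions, the final state has positive partial transpose.
\item[(iii)] There is no back-reaction: $K(\mu+c,\nu+c)=K(\mu+c',\nu+c')$ whenever $c$ and $c'$ have equal mass.
\item[(iv)] The theory is a background theory.
\end{enumerate}
If they fail, some pair of separated gravcats with two and three branches ends in a distillable state.
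\end{stmt}

\noindent Condition (iii) says that neither the position nor the visibility of an interference fringe ever depends on where other matter is put. Any gravitational attraction violates it. The key to the proof is an inequality that uses \textsc{Universality} alone.

\begin{stmt}{Lemma}
Let gravcats with branches $a_0,a_1$ and $b_0,b_1,b_2$ start in uniform superpositions. If the final state has positive partial transpose, then
\begin{equation}\label{eq:lemma}
\big|K(a_0+b_2,\,a_0+b_0)-K(a_1+b_2,\,a_1+b_0)\big|\ \le\ 2\eta,
\qquad \eta=\|e(a_1+b_0)-e(a_0+b_1)\| .
\end{equation}
\end{stmt}

\begin{pf}
Six times the partial transpose is a positive matrix with unit diagonal. So there are unit vectors $v_{ij}$ with
\[
\langle v_{kl},v_{ij}\rangle=K(a_i+b_l,\,a_k+b_j).
\]
In particular, $\|v_{11}-v_{00}\|^2=2-2\operatorname{Re}K(a_1+b_0,a_0+b_1)=\eta^2$. Taking the inner product of $v_{00}-v_{11}$ with $v_{02}$ gives
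\[
\big|K(a_0+b_2,\,a_0+b_0)-K(a_1+b_2,\,a_0+b_1)\big|\le\eta .
\]
Replacing $a_0+b_1$ by $a_1+b_0$ in the second term changes it by at most $\eta$, by the definition of $K$.
\end{pf}

The left side of \eqref{eq:lemma} measures how much $A$ affects the fringe of $B$. The right side measures how well gravity distinguishes a change made to $A$ from a change made to $B$. We now make these two changes look alike while keeping the bodies apart.

Cut space into slabs $m\ell\le x_3<(m+1)\ell$, $m\in\mathbb Z$. Let $P_\ell$ compress the matter in each slab linearly into the part at heights $[0,\ell/3]$ above the slab's floor, and let $Q_\ell$ compress it into the part at heights $[\ell/2,5\ell/6]$. Both maps conserve mass, multiply the maximum density by at most three, and move no matter further than $\ell$. For \emph{any} lists $a_i$ and $b_j$, the \emph{laminated} gravcats $P_\ell a_i$ and $Q_\ell b_j$ are separated by at least $\ell/6$. They are two interleaved stacks of plates. Moreover $P_\ell a_i+Q_\ell b_j\rightharpoonup a_i+b_j$ as $\ell\to0$, so \textsc{Continuity} gives
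\begin{equation}\label{eq:laminate}
e(P_\ell a_i+Q_\ell b_j)\ \longrightarrow\ e(a_i+b_j).
\end{equation}

\medskip
\noindent\emph{Proof of Theorem 1.}
(i)$\Rightarrow$(ii) is the Peres criterion \cite{Peres}.

(ii)$\Rightarrow$(iii). Given $\mu,\nu,c,c'$, put $\bar c=(c+c')/2$ and
\[
a_0=\tfrac12c,\qquad a_1=\tfrac12c',\qquad
b_0=\nu+\tfrac12c,\qquad b_1=\nu+\tfrac12c',\qquad b_2=\mu+\tfrac12c .
\]
Apply the Lemma to the laminated gravcats and let $\ell\to0$. Since $a_1+b_0=a_0+b_1$, \eqref{eq:laminate} shows that $\eta\to0$. Hence
\[
K(\mu+c,\nu+c)=K(\mu+\bar c,\nu+\bar c).
\]
The right side is symmetric in $c$ and $c'$, so interchanging them proves (iii).

(iii)$\Rightarrow$(iv). Take $c'$ to be a translate of $c$ and send it to infinity. \textsc{Isolation} gives
\begin{equation}\label{eq:shift}
K(\mu+c,\nu+c)=K(\mu,\nu)\qquad\text{for all }c.
\end{equation}
If $\mu-\nu=\mu'-\nu'$, it follows that $K(\mu,\nu)=K(\mu+\nu',\nu+\nu')=K(\mu'+\nu,\nu'+\nu)=K(\mu',\nu')$. Thus $K(\mu,\nu)=F(\mu-\nu)$ for a function $F$ on the vector space $\mathcal V$ of bounded, compactly supported densities with zero integral.

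Given $\sigma_1,\dots,\sigma_r\in\mathcal V$, choose a configuration $\beta\ge\max_i|\sigma_i|$. Then $F(\sigma_i-\sigma_j)=K(\beta+\sigma_i,\beta+\sigma_j)$ is a Gram matrix, so $F$ is positive definite, with $F(0)=1$. In the same way, $\sigma_n\rightharpoonup0$ implies $F(\sigma_n)=K(\beta+\sigma_n,\beta)\to1$ for a suitable fixed $\beta$.

Fix $\theta\in C_c^\infty(\R^3)$ with $\int\theta=1$. The functional $C(f)=F(f-\theta\int f)$ on $C_c^\infty(\R^3)$ is normalized, positive definite and continuous.\footnote{The function $q=(2-2\operatorname{Re}C)^{1/2}$ is subadditive, and $|C(f)-C(f')|\le q(f-f')$. It is continuous at $0$ on the metrizable space of test functions supported in the ball of radius $n$. Choose there a convex balanced neighbourhood of $0$ on which $q<2^{-n}\epsilon$. The convex hull of these sets, over $n\ge1$, is a neighbourhood of $0$ in $C_c^\infty$ on which $q<\epsilon$.} By the Bochner-Minlos theorem \cite{GV}, every such functional is the characteristic functional of a random distribution. This gives \eqref{eq:background} whenever $\mu-\nu$ is smooth. For general $\sigma\in\mathcal V$, the mollifications $\sigma_\epsilon$ satisfy $\sigma_\epsilon\rightharpoonup\sigma$. So $F(t(\sigma_\epsilon-\sigma_{\epsilon'}))\to1$ for every real $t$, which makes $\int\phi\,\sigma_\epsilon$ Cauchy in probability. Since also $F(\sigma_\epsilon)\to F(\sigma)$, equation \eqref{eq:background} holds in the limit.

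(iv)$\Rightarrow$(i). For a given $\phi$, let one unitary multiply $|i\rangle$ by $\exp(-iT\int\phi\,(a_i-a_0)/\hbar)$ and another multiply $|j\rangle$ by $\exp(-iT\int\phi\,(b_j-b_0)/\hbar)$. By \eqref{eq:background}, the channel \eqref{eq:channel} is the average of their tensor products, which preserves separability.

Finally, a state of a qubit and a second system is distillable whenever its partial transpose is not positive \cite{DCLB}. \hfill$\square$

\medskip
One might hope that enough noise would at least keep the entanglement small. Consider theories in which an added mass contributes its Newtonian potential and nothing else. Let $U$ have Fourier transform $\tilde U(k)=4\pi G|\tilde g(k)|^2/k^2$, where the probability measure $g$ allows for smearing; $g=\delta$ gives $U=G/|x|$. Put $\phi_c=-U*c$, and let $W[\mu]=\frac12\int\mu\,\phi_\mu$ be the gravitational energy. Call a theory \emph{Newtonian} if
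\begin{equation}\label{eq:newton}
K(\mu+c,\nu+c)=K(\mu,\nu)\exp\Big(-\frac{iT}{\hbar}\int\phi_c\,(\mu-\nu)\Big).
\end{equation}
This places no restriction on the strength, the statistics or the temporal correlations of the noise.

The hybrid models of \cite{TD16,TD17,BPSBO,LP} are examples. With $\hat\mu$ the total mass density operator, they obey
\begin{equation}\label{eq:master}
\dot\rho=-\frac i\hbar\big[H_0+W[\hat\mu],\rho\big]-\frac12\iint D(x-y)\,[\hat\mu(x),[\hat\mu(y),\rho]]\,d^3x\,d^3y .
\end{equation}
In the static protocol this gives
\begin{equation}\label{eq:gauss}
K(\mu,\nu)=\exp\Big(-\frac{iT}{\hbar}\big(W[\mu]-W[\nu]\big)-\frac T2D[\mu-\nu]\Big),
\qquad D[\sigma]=\int\tilde D\,|\tilde\sigma|^2\frac{d^3k}{(2\pi)^3},
\end{equation}
where $\tilde D\ge0$. They satisfy \textsc{Continuity} provided that $k^2\tilde D$ is locally integrable and $\tilde D(k)\to0$ as $|k|\to\infty$. To see this, let $\sigma_n\rightharpoonup0$. Then $\tilde\sigma_n\to0$ pointwise, $|\tilde\sigma_n(k)|\le\mathrm{const}\cdot|k|$, and $\|\sigma_n\|_2$ is bounded. The part of $D[\sigma_n]$ from $|k|\le R$ tends to zero by dominated convergence, and the rest is at most a constant times $\sup_{|k|>R}\tilde D$. So $D[\sigma_n]\to0$. The same argument gives $W[\sigma_n]\to0$, and then $W[\mu+\sigma_n]\to W[\mu]$ by the Cauchy-Schwarz inequality. This covers the Di\'osi-Penrose kernel $\tilde D\propto k^{-2}$ at any strength, with or without smearing. It also covers the locally monitored model $\tilde D=(\lambda_1+\lambda_2k^{-4})|\tilde g|^2$ with any integrable smearing function.

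\begin{stmt}{Theorem 2}
In any Newtonian theory satisfying \textsc{Universality} and \textsc{Continuity}, there are separated gravcats, with $n$ branches and mass $O(\sqrt n)$ each, that pass in one run from a product state to a state with distillable entanglement at least $(\frac12-o(1))\log_2 n$.
\end{stmt}

\begin{pf}
The vectors $e^{iTW[\mu]/\hbar}e(\mu)$ define a theory that satisfies \textsc{Continuity} and, by \eqref{eq:newton}, also \eqref{eq:shift}. The proof of (iii)$\Rightarrow$(iv) shows that this is a background theory, with some random potential $\phi$. So $K$ is the right side of \eqref{eq:background} multiplied by $e^{-iT(W[\mu]-W[\nu])/\hbar}$.

Fix a non-zero $\sigma\in\mathcal V$. Then $W[\sigma]<0$, because $\tilde\sigma$ is analytic and $\tilde U>0$ near $k=0$. For $j=0,\dots,n-1$ put
\[
a_j=b_j=h\big((n-1)|\sigma|+j\sigma\big),\qquad h^2=\frac{\pi\hbar}{nT\,|W[\sigma]|}.
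\]
These are configurations of equal mass $O(\sqrt n)$. We first compute the output of \eqref{eq:channel} on uniform superpositions of these overlapping gravcats. The only term of $W[a_j+b_k]$ that depends on both indices is $2jkh^2W[\sigma]$. Up to local phases, the output is therefore
\[
\rho=\E\,\proj{\psi_\Xi},\qquad
\psi_x=\frac1n\sum_{j,k}e^{2\pi ijk/n}\,e^{-ixh(j+k)}|j,k\rangle,\qquad
\Xi=\frac T\hbar\int\phi\,\sigma .
\]
The law of $\Xi$ does not depend on $n$. Every $\psi_x$ is maximally entangled, so the reduced state has entropy $S(\rho_A)=\log_2n$.

Fix $0<\epsilon<1/4$, and choose $R$ such that $|\Xi|>R$ with probability at most $\epsilon$. Divide $[-R,R]$ into $L=\lceil2nhR/\epsilon\rceil$ equal intervals, and round $\Xi$ to the nearest midpoint. Since $\|\psi_x-\psi_y\|\le2nh|x-y|$, this replaces $\rho$ by a state of rank at most $L$, at trace distance at most $2\epsilon$. States at trace distance $t$ in dimension $N$ have entropies differing by at most $t\log_2N+1$ \cite{Audenaert}. As $L=O_\epsilon(\sqrt n)$, we get
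\[
S(\rho_A)-S(\rho)\ \ge\ \log_2n-\log_2L-4\epsilon\log_2n-1\ \ge\ \big(\tfrac12-4\epsilon\big)\log_2n-O_\epsilon(1).
\]
Now laminate the gravcats. By \eqref{eq:laminate}, for each $n$ we can choose $\ell$ so small that $S(\rho_A)-S(\rho)$ changes by less than one. This quantity is a lower bound on distillable entanglement, by the hashing inequality \cite{DW}. Since $\epsilon$ is arbitrary, the theorem follows.
\end{pf}

A noiseless quantum interaction gives at most $\log_2n$ ebits to gravcats with $n$ branches. Asymptotically, then, the noise removes no more than half.

\textsc{Continuity} cannot be dropped from either theorem. The unsmeared, locally monitored model of \cite{TD16,TD17} shows this. Let $\xi$ be standard spatial white noise, let $\mu_*$ be a reference configuration with the mass of $\mu$, and put
\[
M(\mu)=\exp\Big(\sqrt\lambda\,\xi(\mu)-\lambda\|\mu\|_2^2+i\kappa\,\xi\big(U*(\mu-\mu_*)\big)\Big),\qquad\kappa=\frac{T}{2\hbar\sqrt\lambda}.
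\]
A Gaussian average shows that $\E[M(\mu)\overline{M(\nu)}]$ is \eqref{eq:gauss} with $T\tilde D=\lambda+\kappa^2\tilde U^2$. For separated gravcats, $\|a_i+b_j\|_2^2=\|a_i\|_2^2+\|b_j\|_2^2$. So $M(a_i+b_j)$ is a function of $i$ times a function of $j$, and the output is separable. This model attracts without entangling, but it resolves arbitrarily fine laminations and heats matter at an infinite rate.

\medskip
We turn now to gravcats that move. Take two bodies of the same kind, each with a separable Hilbert space $\mathcal H$ of motional states. If they are confined to different regions, identify the two spaces by a translation. Let a run be \emph{any} channel $\Lambda$ on $\mathcal H\otimes\mathcal H$. As in \cite{Bose}, each body also carries a spin, on which $\Lambda$ does not act. Prepare each body in the state
\[
\psi=\tfrac1{\sqrt2}\big(\psi_+\otimes|+\rangle+\psi_-\otimes|-\rangle\big),
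\]
with $\psi_\pm$ unit vectors, and let $J$ be the final joint state. Let $\Delta_A$ be the trace distance between the final states of $A$ conditional on the two values of the spin of $B$, and define $\Delta_B$ likewise. These measure the influence of each body on the other. Let $X$ exchange the complete states of the bodies, so that initially $\langle X\rangle=1$.

\begin{stmt}{Theorem 3}
If $J$ is separable, then
\begin{equation}\label{eq:tradeoff}
\Tr(XJ)\ \le\ \tfrac12+\tfrac12\sqrt{(1-\Delta_A^2)(1-\Delta_B^2)} .
\end{equation}
For every pair $(\Delta_A,\Delta_B)\in[0,1]^2$, equality is attained by an LOCC channel.
\end{stmt}

\begin{pf}
A separable state, also in infinite dimensions, can be written $J=\E[\proj\chi\otimes\proj{\chi'}]$ for random unit vectors $\chi,\chi'$ \cite{HSW}. Let $z$ and $z'$ be the expectations in $\chi$ and $\chi'$ of the spin observable with eigenvalues $\pm1$. The spins are untouched, so $\E z=\E z'=\E zz'=0$. The conditional states of $A$ are $\E[(1\pm z')\proj\chi]$, whence
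\[
\Delta_A=\big\|\E[z'\proj\chi]\big\|_1\le(\E z'^2)^{1/2},\qquad\text{and likewise}\qquad\Delta_B\le(\E z^2)^{1/2}.
\]
The two spin components of $\chi$ have squared norms $(1\pm z)/2$, and similarly for $\chi'$. Therefore
\begin{equation}\label{eq:overlap}
|\langle\chi,\chi'\rangle|^2\le\tfrac14\Big(\sqrt{(1+z)(1+z')}+\sqrt{(1-z)(1-z')}\Big)^2
=\tfrac12\Big(1+zz'+\sqrt{(1-z^2)(1-z'^2)}\Big).
\end{equation}
The average of the left side is $\Tr(XJ)$. On the right, $zz'$ averages to zero, and by Cauchy-Schwarz the square root averages to at most $\sqrt{(1-\E z^2)(1-\E z'^2)}$. This proves \eqref{eq:tradeoff}.

For equality, take $\psi_\pm$ orthonormal, and let a factor of $\mathcal H$ serve as an initially blank register. Measure $A$ with the Kraus operators $\sum_\pm\sqrt{(1\pm r\Delta_B)/2}\,\proj{\psi_\pm}$, where $r=\pm1$. Measure $B$ likewise, with $\Delta_A$ in place of $\Delta_B$ and outcome $r'$. Write $(r,r')$ into both registers. The outcomes are independent and unbiased, $z=r\Delta_B$, $z'=r'\Delta_A$, and \eqref{eq:overlap} is an equality. Different outcomes leave orthogonal records, so the two trace distances are exactly $\Delta_A$ and $\Delta_B$.
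\end{pf}

Thus an interaction that does not entangle can transmit an influence only by degrading exchange symmetry. A universal coupling to nearby bodies degrades it very little. For illustration, let two particles of mass $m$ move freely in the planes $x_3=0$ and $x_3=d$ under \eqref{eq:master}. Suppose that $\tilde D$ and $\tilde U$ are isotropic and that $(1+k^2)(\tilde D+\tilde U)$ is integrable. The Hamiltonian commutes with $X$. The dissipator contributes $-\langle\Gamma X\rangle$ to $d\langle X\rangle/dt$, where $\Gamma$ is multiplication by $\frac12D[\sigma]$ and $\sigma$ is the change of mass density when the two in-plane positions are exchanged. Since $|\tilde\sigma(k)|\le2md|k_3|$, we have
\[
1-\Tr(XJ)\le2\Big(\frac{d\,\delta p}{\hbar}\Big)^2,\qquad
\delta p^2=T\hbar^2m^2\int k_3^2\,\tilde D\,\frac{d^3k}{(2\pi)^3}.
\]
Here $\delta p^2$ is the variance that the noise would add to one momentum component of a free particle. The right side of \eqref{eq:tradeoff} is at most $1-\frac14(\Delta_A^2+\Delta_B^2)$. So the particles are entangled whenever
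\begin{equation}\label{eq:distance}
\Delta_A^2+\Delta_B^2>8\,(d\,\delta p/\hbar)^2 .
\end{equation}
As $d\to0$, the gravitational terms in the generator converge in norm, so $\Delta_A$ tends to its value at $d=0$. That value is positive for a short run if $\psi_+$ and $\psi_-$ exert different mean forces, since the conditional mean momenta of $A$ then differ. Hence \eqref{eq:distance} holds for all small $d>0$, whatever the size of $\delta p$.

The limiting case admits a complete classification. Suppose that the two bodies have equal masses, move in the same external potentials, and are distinguished only by a label to which gravity is insensitive. The exchange $X_0$ of their motional states commutes with their free Hamiltonian and with $\hat\mu$. It is therefore conserved by any coupling of $\hat\mu$ to a field, with or without memory: $\Lambda^*(X_0)=X_0$.

\begin{stmt}{Theorem 4}
Let $\Lambda^*(X_0)=X_0$. Then $\Lambda$ takes all product states of the bodies, including arbitrary internal degrees of freedom on which it does not act, to separable states if and only if
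\[
\Lambda(\rho)=\E\big[(V\otimes V)\,\rho\,(V\otimes V)^\dagger\big]
\]
for a random isometry $V$ of $\mathcal H$ whose law does not depend on $\rho$.
\end{stmt}

\begin{pf}
Such a mixture plainly preserves separability. Conversely, prepare each body in $\psi=\sum_k\sqrt{p_k}\,f_k\otimes f_k$, where $(f_k)$ is an orthonormal basis of $\mathcal H$, all $p_k$ are positive, and the second factor is internal. Let $\tau$ be the internal reduced state of $\psi$. Write the output as $J=\E[\proj\chi\otimes\proj{\chi'}]$. Conservation of $X_0$ gives $1=\Tr(XJ)=\E|\langle\chi,\chi'\rangle|^2$, so $\proj{\chi'}=\proj\chi$ almost surely.

Let $\tau_\chi$ be the internal reduced state of $\chi$. The internal systems are untouched, so $\E[\tau_\chi\otimes\tau_\chi]=\tau\otimes\tau$. For each bounded self-adjoint $Z$, the random variable $\Tr(Z\tau_\chi)$ therefore has mean $\Tr(Z\tau)$ and variance zero. Applying this to the real and imaginary parts of the countably many matrix units gives $\tau_\chi=\tau$ almost surely. So $\chi$ and $\psi$ purify the same faithful state, and $\chi=(V\otimes1)\psi$ for an isometry $V$. The stated mixture and $\Lambda$ thus produce the same $J$. Because $\psi\otimes\psi$ has full Schmidt rank between motional and internal factors, $J$ determines the channel.\footnote{The variance argument is akin to the use of $\langle Z\otimes Z\rangle\ge0$ for symmetric separable states in \cite{TG}. Separable operations were shown to be mixtures of local unitaries, under a different hypothesis, in \cite{GG}.}
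\end{pf}

Once more the non-entangling theories are those in which the bodies move independently in a shared random background.

\section{Commentary}

The argument of \cite{SHL} cannot be extended further than to random backgrounds. Among universal, continuous theories in which remote matter decouples, those are the only ones with \textsc{No Entanglement}. The short-range entanglement found in \cite{TN,AC,LP} is consequently no accident of a kernel, a smearing function or the Markov approximation.

There is no conflict with the theorems that forbid classical mediation of entanglement \cite{MV,GGS}. They assume that the dynamics decomposes into separate interactions of each body with the mediator, an assumption examined in \cite{DiBiagio}. Theorem 1 shows that no attracting theory in our class admits such a decomposition, with a classical mediator, for all separated bodies. A theory that attracts and never entangles must abandon one of our assumptions. It may be non-linear, as mean-field theories are \cite{Struyve}. It may treat the bodies individually, as the pairwise channels of \cite{KTM} do. It may resolve matter at every scale, as the white-noise model does. Or it may let arbitrarily remote matter have an effect, although this last option is of no help: the step (ii)$\Rightarrow$(iii) never used \textsc{Isolation}.

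These results concern what a theory permits, and we make no claim of experimental feasibility. Theorems 1 and 2 treat matter as a continuum, and the spacing they require may be very small; at a given finite spacing, the constraints are \eqref{eq:lemma} and \eqref{eq:tradeoff}. A classical theory may well fail to entangle in the arrangements actually proposed, as \cite{BPSBO} shows for a large class. But an inference from GIE to the quantum nature of gravity must then appeal to the arrangement. For a universal and continuous gravity that attracts, being classical is never enough to rule out entanglement.

\begin{thebibliography}{99}

\bibitem{SHL} M.~D. Schneider, N. Huggett and N. Linnemann. A demonstration that classical gravity does not produce entanglement. \emph{Class. Quantum Grav.} 43, 177001 (2026). arXiv:2511.19242.

\bibitem{TN} D. Trillo and M. Navascu\'es. The Di\'osi-Penrose model of classical gravity predicts gravitationally induced entanglement. \emph{Phys. Rev. D} 111, L121101 (2025).

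\bibitem{LP} I. Layton and E. Panella. Entanglement on a plate, served by classical gravity. arXiv:2612.39828.

\bibitem{Bose} S. Bose et al. Spin entanglement witness for quantum gravity. \emph{Phys. Rev. Lett.} 119, 240401 (2017).

\bibitem{MV} C. Marletto and V. Vedral. Gravitationally induced entanglement between two massive particles is sufficient evidence of quantum effects in gravity. \emph{Phys. Rev. Lett.} 119, 240402 (2017).

\bibitem{HLS} N. Huggett, N. Linnemann and M.~D. Schneider. \emph{Quantum Gravity in a Laboratory?} Cambridge University Press (2023).

\bibitem{AH} J. Aziz and R. Howl. Classical theories of gravity produce entanglement. \emph{Nature} 646, 813 (2025).

\bibitem{MOVW} C. Marletto, J. Oppenheim, V. Vedral and E. Wilson. Classical gravity cannot mediate entanglement. arXiv:2511.07348.

\bibitem{Diosi} L. Di\'osi. No, classical gravity does not entangle quantized matter fields. arXiv:2511.00852.

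\bibitem{GIB} A. Gundhi, G. Infantino and A. Bassi. Can classical theories of gravity produce entanglement? arXiv:2604.19696.

\bibitem{KTM} D. Kafri, J.~M. Taylor and G.~J. Milburn. A classical channel model for gravitational decoherence. \emph{New J. Phys.} 16, 065020 (2014).

\bibitem{TD16} A. Tilloy and L. Di\'osi. Sourcing semiclassical gravity from spontaneously localized quantum matter. \emph{Phys. Rev. D} 93, 024026 (2016).

\bibitem{OSSW} J. Oppenheim, C. Sparaciari, B. \v{S}oda and Z. Weller-Davies. Gravitationally induced decoherence vs space-time diffusion: testing the quantum nature of gravity. \emph{Nat. Commun.} 14, 7910 (2023).

\bibitem{AC} O. Angeli and M. Carlesso. Entanglement in Markovian hybrid classical-quantum theories of gravity. \emph{Phys. Rev. D} 112, 024047 (2025).

\bibitem{BPSBO} L. Braccini, E. Panella, A. Serafini, S. Bose and J. Oppenheim. Millimetre-scale experiments can test the quantum nature of spacetime. arXiv:2611.38148.

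\bibitem{TD17} A. Tilloy and L. Di\'osi. Principle of least decoherence for Newtonian semiclassical gravity. \emph{Phys. Rev. D} 96, 104045 (2017).

\bibitem{KMT} D. Kafri, G.~J. Milburn and J.~M. Taylor. Bounds on quantum communication via Newtonian gravity. \emph{New J. Phys.} 17, 015006 (2015).

\bibitem{KT} D. Kafri and J.~M. Taylor. A noise inequality for classical forces. arXiv:1311.4558.

\bibitem{FFMC} G. Fabiano, T. Fujita, A. Matsumura and D. Carney. Minimal noise in non-quantized gravity. arXiv:2603.26075.

\bibitem{WPP} Y.-X. Wang, J.~S. Pedernales and M.~B. Plenio. Recoverability of gravitational entanglement under decoherence. arXiv:2611.05044.

\bibitem{FV} R.~P. Feynman and F.~L. Vernon. The theory of a general quantum system interacting with a linear dissipative system. \emph{Ann. Phys.} 24, 118 (1963).

\bibitem{Peres} A. Peres. Separability criterion for density matrices. \emph{Phys. Rev. Lett.} 77, 1413 (1996).

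\bibitem{GV} I.~M. Gel'fand and N.~Ya. Vilenkin. \emph{Generalized Functions}, Vol.~4. Academic Press (1964).

\bibitem{DCLB} W. D\"ur, J.~I. Cirac, M. Lewenstein and D. Bru\ss. Distillability and partial transposition in bipartite systems. \emph{Phys. Rev. A} 61, 062313 (2000).

\bibitem{Audenaert} K.~M.~R. Audenaert. A sharp continuity estimate for the von Neumann entropy. \emph{J. Phys. A} 40, 8127 (2007).

\bibitem{DW} I. Devetak and A. Winter. Distillation of secret key and entanglement from quantum states. \emph{Proc. R. Soc. A} 461, 207 (2005).

\bibitem{HSW} A.~S. Holevo, M.~E. Shirokov and R.~F. Werner. Separability and entanglement-breaking in infinite dimensions. arXiv:quant-ph/0504204.

\bibitem{TG} G. T\'oth and O. G\"uhne. Entanglement and permutational symmetry. \emph{Phys. Rev. Lett.} 102, 170503 (2009).

\bibitem{GG} V. Gheorghiu and R.~B. Griffiths. Entanglement transformations using separable operations. \emph{Phys. Rev. A} 76, 032310 (2007).

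\bibitem{GGS} T.~D. Galley, F. Giacomini and J.~H. Selby. A no-go theorem on the nature of the gravitational field beyond quantum theory. \emph{Quantum} 6, 779 (2022).

\bibitem{DiBiagio} A. Di Biagio. Gravity-induced entanglement is not a theory-independent witness of nonclassicality of the gravitational field. \emph{Phys. Rev. D} 114, 084050 (2026).

\bibitem{Struyve} W. Struyve. Absence of gravitationally induced entanglement in certain semi-classical theories of gravity. \emph{J. Phys. A} 59, 185302 (2026).

\end{thebibliography}

\end{document}
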